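\documentclass[onecolumn,amssymb,amsmath,nofootinbib,aps,prd]{revtex4}
\begin{document}

\title{Geometric Scaling of the Nonlinear Longitudinal Structure Function at Small $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear correction to the longitudinal structure function $F_L$ has been obtained analytically from the Gribov-Levin-Ryskin-Mueller-Qiu (GLR-MQ) equation by assuming that the gluon distribution is a power of $x$. We determine its small-$x$ behavior with no such assumption. For the double-logarithmic GLR-MQ equation with running coupling, and for its eikonal form, we prove that $F_L/(R^2Q^2)$ converges as $x\to0$ to a function of $Q^2/Q_s^2(x)$. This function is fixed by an ordinary differential equation, and $Q_s$ is given explicitly, normalization included. Neither depends on the input or on the radius $R$. The effective exponent of $F_L$ is also a function of $Q^2/Q_s^2$, so $F_L$ is not a power of $x$ at fixed $Q^2$. In the eikonal case the result holds for every bounded, Lipschitz, non-negative and nonzero input. In the quadratic case it holds whenever the solution stays non-negative, which we verify for a class of shadowed Regge inputs.
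\end{abstract}
\maketitle

\subsection*{1 Introduction}

Among the inclusive observables of deep-inelastic scattering, the longitudinal structure function $F_L(x,Q^2)$ responds most directly to the gluon distribution $G=xg$. It vanishes in the parton model, and at small $x$ its leading term is a convolution of $G$ [1]. It is therefore a natural place to look for the limits of linear DGLAP evolution, under which $G$ grows without bound as $x$ decreases. Gribov, Levin and Ryskin [2] and Mueller and Qiu [3] showed that the fusion of two gluon ladders opposes this growth through a negative quadratic term.

Boroun [4] computed the effect of this term on $F_L$ with running coupling. He assumed $G\propto x^{-\lambda(Q^2)}$, reduced the evolution to an ordinary differential equation, and concluded that $F_L$ is a tamed power of $x$. Later analytic solutions at higher orders also rest on a Regge ansatz [5]. Without an ansatz the equation has been solved numerically [6]. Nonlinear terms have entered parton fits in a momentum-conserving form [7] and, most recently, in an eikonal form [8]. Cai, Wang and Chen [9] found an exact traveling wave of the GLR-MQ equation at fixed coupling, and left the running coupling open.

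A second line of work concerns the saturation scale $Q_s$. Scaling solutions near it go back to [2,10]. With running coupling, $\ln Q_s^2$ is expected to contain a term in $\ln^{1/2}(1/x)$ [2,11], a term in $\ln^{1/6}(1/x)$ [12,13], and a constant independent of the target [14]. Beuf [15] obtained this constant and two further terms for equations of Balitsky-Kovchegov type. These derivations are formal. They assume that the solution approaches a front, and Ref.~[15] notes that this had not been proved with running coupling. They also leave the amplitude of the front to numerical matching.

In this paper we prove that the solutions of the equation used in [4] approach a single front, and we obtain $F_L$ there with no free parameter other than $R$ and $\Lambda$. The same proof covers the eikonal screening of [8]. The main difficulty is that the equation is hyperbolic and its source decreases with $G$ at high density, so the usual comparison argument is not available. We use instead an exponentially weighted energy, a tool developed for damped wave fronts with constant coefficients [16], and separate one slow amplitude from the remaining modes. Airy corrections to front positions are known rigorously for parabolic equations with time-dependent coefficients [17].

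\subsection*{2 The nonlinear longitudinal structure function}

Let $t=\ln(Q^2/\Lambda^2)$, $Y=\ln(1/x)$, $\alpha_s=4\pi/(\beta_0t)$ and $\beta_0=11-2N_f/3$ with $N_f=4$. We put $b=12/\beta_0$, so that $3\alpha_s/\pi=b/t$. As in [4], we keep the gluon term of the Altarelli-Martinelli relation,
\begin{equation}
F_L(x,Q^2)=\frac{20\alpha_s}{9\pi}\int_x^1\frac{dx'}{x'}\Big(\frac{x}{x'}\Big)^2\Big(1-\frac{x}{x'}\Big)G(x',Q^2).
\label{FL}
\end{equation}
The gluon evolves from $Q_0>\Lambda$ according to
\begin{equation}
\frac{\partial G}{\partial t}=\frac bt\int_x^1\frac{dx'}{x'}\,G\,\big[1-n(G/G_{sat})\big]-\frac{\delta}{t}\,G,
\qquad G_{sat}=\frac{16R^2Q^2}{27\pi\alpha_s},
\label{GLR}
\end{equation}
where $R$ is the radius of the region occupied by the gluons and $\delta\ge0$. We treat two screening functions:

(a) $n(u)=u$, which gives the GLR-MQ term with coefficient $81\alpha_s^2/(16R^2Q^2)$;

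(b) $n(u)=1-e^{-u}$, which gives the eikonal factor of [8].

\noindent Case (a) with $\delta=0$ is the equation of [4]. The choice $\delta=61/45$ includes the constant term of the small-$x$ anomalous dimension [18].

Define
\[
u=G/G_{sat},\quad \eta=bY,\quad d=1+\delta,\quad \tau=t+d\ln t,\quad h(\tau)=t+d,\quad f(u)=u[1-n(u)].
\]
Then $h'=1-d/h$, and Eq.~(\ref{GLR}) becomes
\begin{equation}
u_\tau+u=P\equiv\frac1h\int_0^\eta f(u)\,d\eta',\qquad\text{hence}\qquad u_{\eta\tau}+u_\eta=\frac{f(u)}{h}.
\label{u}
\end{equation}
We call the input $u_0(\eta)=u(\eta,\tau_0)$ \emph{admissible} if it is bounded, Lipschitz, non-negative and not identically zero. In case (b), $f$ is bounded, Lipschitz and non-negative for $u\ge0$. Every admissible input then gives a global non-negative solution.

The scaling function is a positive decreasing solution of
\begin{equation}
U''+U'+\tfrac14f(U)=0,\qquad U(+\infty)=0,\qquad U'\ \text{bounded}.
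\label{U}
\end{equation}
We use the theorem of Kolmogorov, Petrovskii and Piskunov [19]: if $f$ is smooth, $f(0)=f(M)=0$, $f'(0)=1$ and $0<f(u)\le u$ on $(0,M)$, then Eq.~(\ref{U}) has a solution decreasing from $M$ to $0$. This gives $U$ in case (a). In case (b), apply it to $f(u)(1-u/M)$, impose $U(0)=1$ and let $M\to\infty$. The limit exists along a subsequence because
\begin{equation}
U'(z)=-\tfrac14\int_{-\infty}^ze^{z'-z}f(U(z'))\,dz'
\label{Uprime}
\end{equation}
bounds $|U'|$ by $1/4$.

The function $\Phi=e^{z/2}U$ satisfies $\Phi''=n(U)\Phi/4$ and vanishes at $-\infty$, so it is convex and increasing. In particular $0<-U'/U<1/2$. Since $n(U)\to0$ at $+\infty$, $\Phi$ grows more slowly than any exponential. Then $\Phi''\le e^{-z/2}\Phi^2/4=O(e^{-z/3})$, and $\Phi$ has a straight asymptote. We translate $U$ so that this asymptote passes through the origin:
\begin{equation}
e^{z/2}U(z)=c_*z+O(e^{-z/3})\qquad(z\to+\infty),\qquad c_*>0 .
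\label{norm}
\end{equation}

Finally, let $-\mu=-2.338\ldots$ be the first zero of the Airy function, and put $A(y)={\rm Ai}(y-\mu)/{\rm Ai}'(-\mu)$. Let $H(y)=A(y)/y$ for $y>0$ and $H(y)=1$ for $y\le0$.

\medskip
\noindent\textbf{Theorem.} \emph{Let the input be admissible. In case (a), suppose that the solution exists and is non-negative for all $x\le1$ and $Q\ge Q_0$. Define}
\begin{equation}
L_s\equiv\ln\frac{Q_s^2(x)}{\Lambda^2}=(8bY)^{1/2}-\frac{3\mu}{4^{2/3}}\,(8bY)^{1/6}-3-2\delta,
\qquad \xi=\ln\frac{Q^2}{Q_s^2(x)} .
\label{Qs}
\end{equation}
\emph{Then for every $B>0$, as $x\to0$,}
\begin{equation}
F_L(x,Q^2)=\frac{160}{729\pi^2}\,R^2Q^2\,U(\xi)\left[H\!\left(\frac{\xi}{(4L_s)^{1/3}}\right)+o(1)\right]
\label{main}
\end{equation}
\emph{uniformly for $-B\le\xi\le BL_s^{1/3}$, and}
\begin{equation}
\lambda_L\equiv\frac{\partial\ln F_L}{\partial\ln(1/x)}=\frac{3\alpha_s(Q^2)}{\pi}\left[-\frac{4U'(\xi)}{U(\xi)}+o(1)\right]
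\label{lambda}
\end{equation}
\emph{uniformly for $|\xi|\le B$.}
\medskip

The hypothesis in case (a) only asks that $G$ remain a density. It is met by the following inputs, where $h_0=h(\tau_0)$.

\medskip
\noindent\textbf{Proposition.} \emph{In case (a), let $u_0(0)=0$, $0<u_0<1$ for $\eta>0$, and $u_0(1-u_0)\le h_0\,du_0/d\eta\le 9/20$. Then the solution is global and $0\le u\le7/4$.}
\medskip

For the shadowed input of [4,20] one has $du_0/dY=\lambda u_0(1-u_0)$ for $x<x_0$ and $du_0/dY=\lambda u_0$ for $x>x_0$. Here $\lambda(x)$ is the local exponent of the unshadowed gluon, which we take to vanish at $x=1$ and to lie below $G_{sat}$ at $x_0$. For example, let $\delta=0$, $Q_0^2=4$ GeV$^2$ and $\Lambda=0.2$ GeV. The conditions then hold if $0.26\le\lambda\le0.46$ for $x<x_0$, while $\lambda\ge0.26$ and $dG/dY\le0.115\,G_{sat}$ for $x>x_0$.

\subsection*{3 Solution near the saturation line}

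We now prove the theorem. Below, $C$ and $\gamma$ are positive constants that may change from line to line. They may depend on the solution, but not on the large parameter $\sigma$.

\medskip
\noindent\textbf{i) The moving frame.}
Since $u\ge0$ and $f\le\min(u,1)$, Eq.~(\ref{u}) gives $u\le C(1+\eta)$ and $u\le Ce^{-\tau}(t/t_0)^\eta$. By the same equation, $u_\tau$ and $u_\eta$ are bounded by a power of $1+\eta$. At bounded $\eta$ they decay like $e^{-\tau}$ times a power of $\tau$.

We replace $\eta$ by a variable $\sigma$ defined, for large values, by
\begin{equation}
\frac{d\eta}{d\sigma}=h(\sigma)\,a_0,\qquad a_0=\frac14+\frac{\mu}{\ell^2}+\frac1{\ell^3},\qquad \ell=(4\sigma)^{1/3},
\label{frame}
\end{equation}
with any constant of integration. Put $z=\tau-\sigma$ and $u=e^{-z/2}\phi(\sigma,z)$. Then Eq.~(\ref{u}) reads
\begin{equation}
\tfrac12\phi_\sigma+\phi_{\sigma z}=\phi_{zz}-V\phi-a\,n(u)\,\phi+\ell^{-3}\phi,
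\qquad a=\frac{a_0h(\sigma)}{h(\sigma+z)},\qquad V=\frac14+\frac1{\ell^3}-a .
\label{phi}
\end{equation}
Integrals, the scalar product $\langle\cdot,\cdot\rangle$ and the $L^2$ norm $\|\cdot\|$ refer to $z\ge-\ell$. By the bounds above, the integrals converge at $+\infty$. The boundary terms at $z=-\ell$ are smaller than any power of $1/\sigma$, and we omit them. Differential identities hold for almost every $\sigma$.

Let $y=z/\ell$, $V_A=\ell^{-2}(y-\mu)$ and $m=\ell^{-2}+|z|/(\sigma+z)$. We have $V=-\mu\ell^{-2}+a_0[1-h(\sigma)/h(\sigma+z)]$, which increases with $z$. Using $h=\tau+O(\ln\tau)$ and $h'=1-d/h$, we find for $z\ge-\ell$
\begin{align}
&|V-V_A|+\sigma|\partial_\sigma(V-V_A)|\le C\ell^{-4}(1+y^2),\label{V1}\\
&|V|+\sigma|V_\sigma|+|a-\tfrac14|\le Cm,\qquad \sigma|a_\sigma|\le Ca,\qquad
m\le C[V+(\mu+1)\ell^{-2}]\quad(z\ge0),\label{V2}\\
&V\le V_A+C\ell^{-4}.\label{V3}
\end{align}
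For $z\le0$ the last bound follows from Eq.~(\ref{V1}). For $z\ge0$, the inequality $h(\sigma+z)\le h(\sigma)+z$ gives $V-V_A\le z(C\ell-z)/[4\sigma(h(\sigma)+z)]$, which implies it.

\medskip
\noindent\textbf{ii) The energy and the slow mode.}
In both cases $n$ is increasing and concave, with $n(u)\le u$ and $n(1)>1/2$. The function $k(u)=u\,n(|u|)$ satisfies $n(|u|)\le k'(u)\le2n(|u|)$. Let $\Pi(u)=\int_0^uk$, and define
\begin{align*}
&\mathcal B(\chi,w)=\int(\chi_zw_z+V\chi w),&& K(\chi)=\int a\,n(e^{-z/2}|\chi|)\,\chi^2,\\
&E(\chi)=\tfrac12\mathcal B(\chi,\chi)+\int a\,e^z\,\Pi(e^{-z/2}\chi),&& S(\chi)=\int\chi_z^2+\int_{z>0}m\chi^2,\qquad \|\chi\|_*^2=S(\chi)+\int_{z<0}\chi^2 .
\end{align*}
The second term of $E$ lies between $K/3$ and $K/2$. If $DE$ is the variation of $E$, Eq.~(\ref{phi}) says that for every test function $w$
\begin{equation}
\langle\tfrac12w-w_z,\phi_\sigma\rangle=-DE(\phi)\,w+\ell^{-3}\langle\phi,w\rangle .
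\label{weak}
\end{equation}
We also have
\begin{equation}
\|\chi\|\le\ell\|\chi\|_*,\qquad |\chi(z)|\le C(1+z_+)^{1/2}\|\chi\|_*,\qquad \int_{z<0}\chi^2\le C\big[K(\chi)+K(\chi)^{2/3}\big],
\label{elem}
\end{equation}
where $z_+=\max(z,0)$. The last bound follows from
\begin{equation}
\chi^2\le\frac{2}{\epsilon}\,n(e^{-z/2}|\chi|)\,\chi^2+\epsilon^2e^z\qquad(0<\epsilon\le1)
\label{split}
\end{equation}
with $\epsilon=\min(1,K^{1/3})$.

The slow mode is $\psi=\ell A(z/\ell)$ for $z>0$, with $\psi=0$ for $z\le0$. It satisfies $\psi_{zz}=V_A\psi$ for $z>0$, $\psi_z(0^+)=1$, $\|\psi\|^2=\ell^3$ and $S(\psi)\le C\ell$. Integration by parts and Eq.~(\ref{V1}) give
\begin{equation}
\mathcal B(\psi,\chi)=-\chi(0)+O(\ell^{-3/2})\|\chi\|_*,\qquad \mathcal B(\psi,\psi)=O(\ell^{-1}).
\label{pair}
\end{equation}

The other modes have a gap:
\begin{equation}
\mathcal B(\chi,\chi)\ge\gamma S(\chi)-C\ell^{-1}\|\chi\|_*^2\qquad\text{if}\quad\langle\chi,\psi\rangle=0 .
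\label{gap}
\end{equation}
To prove this, note first that for some large $M$
\[
\int_0^\infty\big[w'^2+\min(y-\mu,M)\,w^2\big]dy\ge\int_0^\infty w^2dy
\]
whenever $w(0)=0$ and $w$ is orthogonal to $A$. Otherwise normalized counterexamples with $M\to\infty$ would be bounded in $H^1$ and have uniformly small tails. A subsequence would converge in $L^2$ to a normalized $w\perp A$ with $\int[w'^2+(y-\mu)w^2]\le1$. This is impossible, because the second Dirichlet eigenvalue is the spacing $1.7498\ldots$ of the first two Airy zeros.

Next fix a smooth $\theta(y)$, equal to $1$ for $y\le1$ and to $0$ for large $y$, with $\int_0^\infty\theta A\,dy=0$. On $z>0$ write $\chi=\chi(0)\theta+\chi_1$. Then $\chi_1(0)=0$ and $\chi_1\perp\psi$. By Eq.~(\ref{V1}) and the monotonicity of $V$, we have $\ell^2V\ge\min(y-\mu,M)-1/2$. Hence $\mathcal B(\chi_1,\chi_1)\ge\|\chi_1\|^2/(2\ell^2)$, and Eq.~(\ref{V2}) gives $S(\chi_1)\le C\mathcal B(\chi_1,\chi_1)$. The piece $\chi(0)\theta$ has $S\le C\chi(0)^2/\ell$, and $|V|\le C\ell^{-2}$ on $z<0$. The Cauchy-Schwarz inequality now yields Eq.~(\ref{gap}).

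\medskip
\noindent\textbf{iii) The slow amplitude is bounded.}
Write
\[
\phi=c(\sigma)\psi+\chi,\qquad\langle\chi,\psi\rangle=0,\qquad \mathcal X=S(\chi)+K(\phi).
\]
Then $c\ge0$, and $\|\chi\|_*^2\le C(1+\mathcal X)$ because $\chi=\phi$ on $z\le0$.

For fixed $M\ge1$, Eq.~(\ref{split}) gives a point $z_1\in[M,M+1]$ with $\phi(z_1)^2\le CK(\phi)+e^{M+1}$. Since $\phi(0)\ge0$,
\[
cM/2\le c\psi(z_1)\le\phi(z_1)+(M+1)^{1/2}\|\chi_z\| .
\]
Therefore, for each $\epsilon>0$ and large $\sigma$,
\begin{equation}
c^2\le\epsilon\mathcal X+C_\epsilon .
\label{csmall}
\end{equation}
By Eq.~(\ref{pair}), $\mathcal B(\phi,\phi)=\mathcal B(\chi,\chi)-2c\chi(0)+O(\ell^{-1})(1+\mathcal X)$. Also $\ell^{-3}\|\phi\|^2=c^2+O(\ell^{-1})(1+\mathcal X)$. With Eqs.~(\ref{gap}) and (\ref{csmall}) we obtain
\begin{equation}
\gamma\mathcal X-C\le E(\phi)\le C(1+\mathcal X),\qquad DE(\phi)\,\phi-\ell^{-3}\|\phi\|^2\ge\gamma\mathcal X-C .
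\label{coer}
\end{equation}

Taking $w=\phi_\sigma$ in Eq.~(\ref{weak}) gives
\[
\frac{dE}{d\sigma}=-\tfrac12\|\phi_\sigma\|^2+\ell^{-3}\langle\phi,\phi_\sigma\rangle+\tfrac12\int V_\sigma\phi^2+\int a_\sigma e^z\Pi(u).
\]
The leading part of $\int V_\sigma\psi^2$ cancels, because $\partial_\sigma V_A=(2\mu-3y)/(3\sigma\ell^2)$ and $\int_0^\infty(2\mu-3y)A^2dy=0$. By Eq.~(\ref{V1}) the rest is $O(\ell^{-4})$. By Eq.~(\ref{V2}), $|\int V_\sigma\psi\chi|\le C\ell^{-5/2}\|\chi\|_*$ and $|\int V_\sigma\chi^2|\le C\sigma^{-1}\|\chi\|_*^2$, while the last integral is at most $CK(\phi)/\sigma$. Thus
\begin{equation}
\frac{dE}{d\sigma}\le-\tfrac14\|\phi_\sigma\|^2+C\ell^{-5/2}(1+\mathcal X).
\label{dE}
\end{equation}

Taking $w=\phi$ and using Eq.~(\ref{coer}) gives
\[
\tfrac14\frac{d}{d\sigma}\|\phi\|^2\le\tfrac14\ell^2\|\phi_\sigma\|^2+\ell^{-2}\|\phi_z\|^2-\gamma\mathcal X+C,
\]
where $\|\phi_z\|^2\le C\ell(1+\mathcal X)$. Choose $C_0$ so that $E+C_0\ge0$. Adding the two inequalities with weights $1$ and $\ell^2$, we find
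\[
\frac{d}{d\sigma}\Big[\tfrac14\|\phi\|^2+\ell^2(E+C_0)\Big]\le-\gamma\mathcal X+C+C\ell^{-1/2}(1+\mathcal X)\le C .
\]
Hence $\|\phi\|^2\le C\sigma$, and $c$ is bounded.

\medskip
\noindent\textbf{iv) The other modes relax.}
For $c=c_*e^{s/2}$, let $\Phi_c(z)=e^{z/2}U(z-s)$, and let $\Phi_0=0$. These translates of the front satisfy $\Phi_c''=n(e^{-z/2}\Phi_c)\Phi_c/4$ and $0\le\Phi_c'\le c$.

The following bounds are uniform for bounded $c$. On $z\le0$, the functions $\Phi_c$, $\Phi_c'$ and $\Phi_c''$ are $O(e^{z/3})$, because $U$ decreases and $U'$ is bounded. On $z\ge0$ we have $\Phi_c''\le e^{-z/2}\Phi_c^2/4=O(e^{-z/3})$. By Eq.~(\ref{norm}), therefore,
\begin{equation}
\Phi_c=cz+j(c)+O(e^{-z/3}),\qquad\Phi_c'=c+O(e^{-z/3}),\qquad j(c)=-2c\ln(c/c_*),\quad j(0)=0 .
\label{j}
\end{equation}

We compare $\phi$ with
\[
\phi_c=c\psi+\zeta,\qquad \zeta=\theta(y)(\Phi_c-cz_+)-\nu\psi,
\]
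where $\nu$ is chosen so that $\zeta\perp\psi$. Since $\int\theta A=0$, we have $\nu=O(\ell^{-3})$. Then $\phi_c=\Phi_c$ for $z\le0$, and $|\phi_c-\Phi_c|\le C\ell^{-2}(1+z)^3$ for $z>0$. Moreover,
\begin{align*}
&\|\zeta_z-(\Phi_c'-c\,1_{z>0})\|^2+\int m\zeta^2\le C\ell^{-1},\\
&\big|a\,n(e^{-z/2}|\phi_c|)\phi_c-\Phi_c''\big|\le C\ell^{-2}e^{-|z|/4}.
\end{align*}
Integration by parts gives $\int(\Phi_c'-c\,1_{z>0})w_z=cw(0)-\int\Phi_c''w$. In $DE(\phi_c)w$, the first of these terms cancels against Eq.~(\ref{pair}) and the second against the nonlinear term. Hence
\begin{equation}
|DE(\phi_c)\,w|\le C\ell^{-1/2}\|w\|_*,\qquad E(\phi_c)=J(c)+O(\ell^{-1/2}),
\label{ref}
\end{equation}
where
\[
J(c)=\int_{-\infty}^{\infty}\Big[\tfrac12(\Phi_c'-c\,1_{z>0})^2+\tfrac14e^z\Pi(e^{-z/2}\Phi_c)\Big]dz-c\,\Phi_c(0).
\]
To evaluate $J$, multiply the equation for $\Phi_c$ by $\Phi_c'-\Phi_c/2$ and integrate. This gives $\int_{-\infty}^Z[\Phi_c'^2/2+e^z\Pi/4]=c^2(Z-s-1)/2+o(1)$ as $Z\to\infty$. It follows that $J=c^2(s-1)/2$, so $J'(c)=-j(c)$ is bounded.

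Let $\omega=\phi-\phi_c$, which is orthogonal to $\psi$, and put
\[
\mathcal Y=S(\omega)+\int a\,n\big(e^{-z/2}\max(\phi,|\phi_c|)\big)\,\omega^2,\qquad \Delta=E(\phi)-J(c).
\]
Then $K(\omega)\le2\mathcal Y$, $\|\omega\|_*^2\le C(\mathcal Y+\mathcal Y^{2/3})$ and $\mathcal X\le C(1+\mathcal Y)$.

We expand $E$ and $DE$ about $\phi_c$ with integral remainders. These contain averages of $k'$ over the segment from $e^{-z/2}\phi_c$ to $u$. As $n$ is concave and increasing, the averages are bounded above and below by constant multiples of the factor $n(\cdots)$ in $\mathcal Y$. With Eqs.~(\ref{gap}) and (\ref{ref}) this gives
\begin{equation}
\gamma\mathcal Y-C\ell^{-1/2}\le\Delta\le C\mathcal Y+C\ell^{-1/2},\qquad DE(\phi)\,\omega\ge\gamma\mathcal Y-C\ell^{-1/2}.
\label{convex}
\end{equation}

Now take $w=\omega$ in Eq.~(\ref{weak}). We have $\ell^{-3}|\langle\phi,\omega\rangle|=\ell^{-3}|\langle\chi,\omega\rangle|\le C\ell^{-1}(1+\mathcal Y)$. If $\mathcal Y\ge\ell^{-1/2}$, then also $\|\omega/2-\omega_z\|\le C\ell\,\mathcal Y^{1/2}$. So in all cases
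\begin{equation}
\mathcal Y\le C\ell^2\|\phi_\sigma\|^2+C\ell^{-1/2}.
\label{Loj}
\end{equation}
From $c=\ell^{-3}\langle\phi,\psi\rangle$ we get $|dc/d\sigma|\le\ell^{-3/2}\|\phi_\sigma\|+C/\sigma$. Eqs.~(\ref{dE}), (\ref{Loj}) and (\ref{convex}) then give
\[
\frac{d\Delta}{d\sigma}\le-\tfrac18\|\phi_\sigma\|^2+C\ell^{-5/2}(1+\mathcal Y)\le-\gamma\ell^{-2}\Delta+C\ell^{-5/2}.
\]
A large multiple of $\ell^{-1/2}$ is a supersolution of this inequality. Thus $\Delta\le C\ell^{-1/2}$, and $\mathcal Y\le C\ell^{-1/2}$ by Eq.~(\ref{convex}). We conclude that
\begin{equation}
\|\omega\|_*\to0,\qquad\|\chi\|_*\le C,\qquad|\phi-\Phi_{c(\sigma)}|\le o(1)\,(1+z_+)^3 .
\label{relax}
\end{equation}

\medskip
\noindent\textbf{v) The equation for the slow amplitude.}
Define $\tilde c$ by $2\sigma\tilde c=\langle\psi/2-\psi_z,\phi\rangle$. By Eq.~(\ref{relax}), $\tilde c=c+O(\ell^{-3/2})$. Taking $w=\psi$ in Eq.~(\ref{weak}) gives
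\[
\frac{d(2\sigma\tilde c)}{d\sigma}=\langle\tfrac12\psi_\sigma-\psi_{\sigma z},\phi\rangle-\mathcal B(\psi,\phi)-\int a\,n(u)\,\phi\psi+c .
\]
The first term is $(c/4)\,d\ell^3/d\sigma+O(\ell^{-1/2})=c+o(1)$. The second is $\Phi_c(0)+o(1)$, by Eq.~(\ref{pair}). The integral is $\int_0^\infty z\Phi_c''\,dz+o(1)=\Phi_c(0)-j(c)+o(1)$. Therefore
\begin{equation}
\frac{d\tilde c}{d\ln\sigma}=-c\ln\frac{c}{c_*}+o(1).
\label{slow}
\end{equation}
Fix a small $\epsilon>0$. For large $\sigma$, $\tilde c$ increases at a rate bounded below while it lies in $[\epsilon,c_*-\epsilon]$. It decreases at such a rate while it exceeds $c_*+\epsilon$. Hence either $c\to c_*$ or $c\to0$.

\medskip
\noindent\textbf{vi) The amplitude does not vanish.}
Suppose that $c\to0$. Then Eq.~(\ref{relax}) gives $u\le o(1)e^{-z/3}$ for $z\ge-9$. Put
\[
v=z+9,\qquad\rho(v)=v-1+e^{-v/4},\qquad\Psi=\sigma^{-1}A(\rho/\ell)\quad(v\ge0),
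\]
with $\Psi=0$ for $v<0$. In this step $y$ denotes $\rho/\ell$. For $I=\langle\Psi/2-\Psi_z,\phi\rangle$, Eq.~(\ref{phi}) gives
\[
\frac{dI}{d\sigma}=\phi\,\Psi_z\big|_{v=0^+}+\int_{v>0}\phi\,\mathcal R,\qquad
\mathcal R=\tfrac12\Psi_\sigma-\Psi_{\sigma z}+\Psi_{zz}-\big[V-\ell^{-3}+a\,n(u)\big]\Psi .
\]
The boundary term is non-negative. We show that $\mathcal R\ge0$ for large $\sigma$.

First,
\[
\sigma^2\big(\tfrac12\Psi_\sigma-\Psi_{\sigma z}\big)=-\frac A2-\frac{yA'}{6}+\frac{\rho'}{3\ell}\big[4A'+y(y-\mu)A\big]\ge-A .
\]
Indeed, $A'\ge0$ exactly on $[0,1.319\ldots]$, where concavity gives $yA'\le A$. Beyond that interval the two terms in $A'$ have a non-negative sum for $\ell\ge8$. The remaining term is at least $-\mu^2A/(12\ell)$.

Next, $z\le\rho-8$, so Eq.~(\ref{V3}) gives $V-\ell^{-3}\le\ell^{-2}(y-\mu)-2/\sigma$. It follows that
\[
\sigma\mathcal R\ge\frac A\sigma+\frac{\rho''A'}{\ell}-\frac{(y-\mu)(1-\rho'^2)}{\ell^2}A-a\,n(u)A .
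\]
For $y\le1$ the third term is non-negative. There $A'\ge A'(1)>0$ and $A\le v/\ell$. So the second term is at least $A'(1)e^{-v/4}A/(16v)$, which exceeds $a\,n(u)A$. For $y\ge1$ we have $v\ge\ell$ and $|A'|\le CyA$. The last three terms are then $O(ve^{-v/4})A$, which is less than $A/\sigma$.

Thus $I$ is non-decreasing for large $\sigma$. It is also positive for large $\sigma$. To see this, integrate by parts to get $I=\int\Psi e^{z/2}P\,dz$. For large $\sigma$ we have $u<1/2$ at all $\eta'\le\eta(\sigma)$ and $\tau\ge\sigma-9$. This follows from the bound on $z\ge-9$ when $\eta'$ is large, and from the decay in $\tau$ when $\eta'$ is bounded. Further, $u(\cdot,\tau)$ does not vanish identically on $[0,\eta(\sigma)]$. The reason is that Eq.~(\ref{u}) is a locally Lipschitz ordinary differential equation in $C[0,\eta(\sigma)]$, and $u_0$ is not zero there. So $P>0$ and $I>0$.

On the other hand, $|I|\le C\sigma^{-1}\ell^{1/2}\|\phi\|\to0$. This is a contradiction, and therefore $c\to c_*$.

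\medskip
\noindent\textbf{vii) The structure function.}
By Eq.~(\ref{relax}), $\phi\to\Phi$ uniformly on bounded sets, and $\phi=c\psi+O(z^{1/2})$ for $z\ge1$. With Eq.~(\ref{norm}) this gives, for every $B$,
\begin{equation}
u=U(z)\,[H(z/\ell)+o(1)]\qquad\text{uniformly for }z\ge-B .
\label{ufinal}
\end{equation}

To locate the frame, write $\sigma=T+d\ln T$. Eq.~(\ref{frame}) gives
\[
\frac{d\eta}{dT}=\frac{(T+d)^2}{T}\,a_0=\frac T4+\frac{\mu\,T^{1/3}}{4^{2/3}}+\frac{2d+1}{4}+O(T^{-2/3}\ln T).
\]
Hence $8\eta=T^2+6\mu\,4^{-2/3}T^{4/3}+(4d+2)T+O(T^{1/3}\ln T)$. Inverting, we obtain $T=L_s+O(Y^{-1/6})$. In the range of the theorem, therefore, $z=t-T+d\ln(t/T)=\xi+o(1)$ and $\ell/(4L_s)^{1/3}\to1$.

The coupling cancels between Eq.~(\ref{FL}) and $G_{sat}$:
\begin{equation}
F_L=\frac{160}{729\pi^2}R^2Q^2\int_0^Y6e^{-2r}(1-e^{-r})\,u(\eta-br,\tau)\,dr .
\label{conv}
\end{equation}
The weight integrates to one on $(0,\infty)$. For $r\le\sigma^{1/2}$, the shift of $\eta$ changes $\sigma$ and $z$ by $O(\sigma^{-1/2})$. The range $r>\sigma^{1/2}$ contributes $O(\sigma^2e^{-2\sqrt\sigma})$ to the integral, which is negligible against $U(\xi)\ge e^{-C\ell}$. Since $U'/U$ is bounded, Eq.~(\ref{ufinal}) gives Eq.~(\ref{main}).

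For the exponent, integrate the second form of Eq.~(\ref{u}) in $\tau$. For bounded $z$,
\[
h(\sigma)a_0\,u_\eta=\int_{-\ell}^ze^{z'-z}\,a\,f(u)\,dz'+o(1)=-U'(z)+o(1).
\]
The last step uses Eq.~(\ref{Uprime}), the convergence $\phi\to\Phi$ in $L^2(-\ell,z)$, and the bound $e^{z'}|f(u)-f(U)|\le C(e^{z'/2}+\phi+\Phi)|\phi-\Phi|$. Now $h(\sigma)a_0=(t/4)[1+o(1)]$. Differentiating Eq.~(\ref{conv}) in $Y$ and splitting the integral as before gives Eq.~(\ref{lambda}). This proves the theorem.

\subsection*{4 Positivity of the GLR-MQ solution}

We prove the proposition. Here $f=u(1-u)$. Fix $\eta_1$. The solution on $[0,\eta_1]$ continues in $\tau$ as long as it is bounded.

\medskip
\noindent\textbf{i) The dilute region.}
If $0\le P\le u\le1/2$ on an interval $[0,\eta]$ at some $\tau$, this remains true at all later $\tau$. To see it, replace $f$ by the non-decreasing $C^1$ function that agrees with it on $[0,1/2]$, equals $u$ below $0$ and equals $1/4$ above $1/2$. Iteration of Eq.~(\ref{u}) then gives $u,P\ge0$. The difference $D=u-P=-u_\tau$ obeys
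\[
D_\tau+D=\frac{h'}{h}P+\frac1h\int_0^\eta f'(u)\,D\,d\eta',
\]
so $D\ge0$. Thus $u$ decreases with $\tau$, and the replacement has no effect.

Let $[0,\eta_c(\tau)]$ be the largest such interval within $[0,\eta_1]$. Then $\eta_c$ is non-decreasing. If $\eta_c<\eta_1$, the values at $\eta_c$ satisfy either $P_c=u_c$ or $u_c=1/2$. At $\tau_0$ the hypothesis gives $0\le P\le u_0$ everywhere, so the second alternative holds.

By Eq.~(\ref{u}), $(hu_\eta)_\tau+(1-h'/h)\,hu_\eta=f\le1/4$. Since $h'/h=t/(t+d)^2\le1/4$, the bound $hu_\eta\le9/20$ is preserved. When $u_c=1/2$, this bound gives
\begin{equation}
P_c\ge\frac{20}9\int_0^{1/2}f\,du=\frac5{27},\qquad\frac{d\eta_c}{d\tau}\ge\frac{20}{9}\,h\,\Big(\frac12-P_c\Big).
\label{edge}
\end{equation}
The second inequality holds, for almost every such $\tau$, because $u$ falls at the rate $1/2-P_c$ and can rise in $\eta$ with slope at most $9/(20h)$.

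\medskip
\noindent\textbf{ii) The dense region.}
Let $W(u)=(1-u)^2(1+2u)/6$, so that $W'=-f$. Multiplying $hP_\eta=f$ by $P-1$ gives
\[
\tfrac h2\,\partial_\eta(P-1)^2+\partial_\tau W+u(1-u)^2=0 .
\]
For $\eta>\eta_c$ define
\[
Z=(1-u)^2+\frac2h\int_{\eta_c}^\eta W\,d\eta' .
\]
Suppose that $u\ge1/4$ on $[\eta_c,\eta_1]$, as is true initially. Then $u(1-u)^2\ge W\ge0$ there. Also $\partial_\tau(1-u)^2\le(P-1)^2-(1-u)^2$. Hence
\[
Z_\tau+Z\le(1-P_c)^2-\frac{2W(u_c)}{h}\frac{d\eta_c}{d\tau},
\]
and any singular part in the growth of $\eta_c$ only lowers $Z$.

If $P_c=u_c\in[1/4,1/2]$, the right side is at most $9/16$. If $u_c=1/2$, Eq.~(\ref{edge}) bounds it by $(1-P_c)^2-\frac{10}{27}(\frac12-P_c)$. This is convex in $P_c\in[5/27,1/2]$, with endpoint values $399/729$ and $1/4$, both below $9/16$.

Initially $Z\le\frac14+2\int_{1/2}^1(W/f)\,du\le\frac5{12}$. Therefore
\[
(1-u)^2\le Z\le\tfrac9{16}-\tfrac7{48}\,e^{-(\tau-\tau_0)} .
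\]
So $u$ stays strictly between $1/4$ and $7/4$ in the dense region, and by continuity the assumption $u\ge1/4$ never fails. Since $\eta_1$ is arbitrary, the proposition follows.

\subsection*{5 Comparison and conclusion}

The scale in Eq.~(\ref{Qs}) can be checked against the formal expansion of [15]. In the notation of that paper, the linear part of Eq.~(\ref{GLR}) has kernel eigenvalue $1/(1-\gamma)$, with $\gamma_c=1/2$, $K_3=2$ and $N_0=-2\delta$. The first two terms there coincide with ours. Apart from a shift due to the choice of level line, the constant there is $-1/\gamma_c-K_3/2+N_0=-3-2\delta$, which also agrees. These three coefficients could thus have been anticipated from [12,13,15]. The new results are the proof of convergence for Eq.~(\ref{GLR}), the amplitude and shape of the front through the nonlinear region, and the formulas for $F_L$ and $\lambda_L$. The selected velocity is $dL_s/dY\simeq4\,(3\alpha_s/\pi)$, whereas the special fixed-coupling wave of [9] has $25/6$ in place of $4$.

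Eq.~(\ref{lambda}) replaces the exponent $\lambda_L(Q^2)$ of [4]. The factor $-4U'/U$ tends to $2$ as $\xi\to+\infty$ and to $0$ as $\xi\to-\infty$. So when $x$ decreases at a fixed large $Q^2$, the effective exponent falls from nearly $6\alpha_s/\pi$ to nearly zero across the front. No form $A_L(Q^2)\,x^{-\lambda_L(Q^2)}$ has this behavior. On the line $Q=Q_s$, $F_L$ is proportional to $R^2Q_s^2$ and grows more slowly than any power of $1/x$. For $1\ll\xi\ll L_s^{1/3}$,
\[
F_L\simeq\frac{160\,c_*}{729\pi^2}\,R^2\,Q\,Q_s\,\ln\frac{Q^2}{Q_s^2}.
\]
Quadratic and eikonal screening give the same $Q_s$ and differ only in the function $U$.

The result has definite limits. It concerns Eqs.~(\ref{FL}) and (\ref{GLR}), and we have not proved it for the full splitting functions, for the quark contribution or at higher orders. It is asymptotic in $x$, with no numerical bound on the $o(1)$ terms, so we make no comparison with HERA data. It does not cover $Q\ll Q_s$. In case (a), positivity remains a hypothesis for inputs outside the proposition.

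In conclusion, the nonlinear longitudinal structure function near and above the saturation line can be determined without a Regge ansatz. As $x\to0$ it loses all dependence on the input and is given by Eq.~(\ref{main}), in which the target enters only through the overall factor $R^2$.

\bigskip
\noindent\textbf{References}\\
1. G.~Altarelli and G.~Martinelli, Phys. Lett. B \textbf{76}, 89 (1978).\\
2. L.V.~Gribov, E.M.~Levin and M.G.~Ryskin, Phys. Rep. \textbf{100}, 1 (1983).\\
3. A.H.~Mueller and J.~Qiu, Nucl. Phys. B \textbf{268}, 427 (1986).\\
4. G.R.~Boroun, \emph{Nonlinear correction to the longitudinal structure function at small $x$}, arXiv:1402.1186.\\
5. M.~Devee and J.K.~Sarma, Eur. Phys. J. C \textbf{74}, 2751 (2014); P.~Phukan, M.~Lalung and J.K.~Sarma, Nucl. Phys. A \textbf{968}, 275 (2017).\\
6. J.~Rausch, V.~Guzey and M.~Klasen, Phys. Rev. D \textbf{107}, 054003 (2023).\\
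7. P.~Duwent\"aster, V.~Guzey, I.~Helenius and H.~Paukkunen, arXiv:2312.12993.\\
8. V.~Bertone, C.A.~Flett, A.D.~Martin and M.G.~Ryskin, arXiv:2608.25724.\\
9. Y.~Cai, X.~Wang and X.~Chen, arXiv:2401.15651.\\
10. J.~Bartels and E.~Levin, Nucl. Phys. B \textbf{387}, 617 (1992).\\
11. E.~Iancu, K.~Itakura and L.~McLerran, Nucl. Phys. A \textbf{708}, 327 (2002).\\
12. A.H.~Mueller and D.N.~Triantafyllopoulos, Nucl. Phys. B \textbf{640}, 331 (2002).\\
13. S.~Munier and R.~Peschanski, Phys. Rev. Lett. \textbf{91}, 232001 (2003); Phys. Rev. D \textbf{69}, 034008 (2004).\\
14. A.H.~Mueller, Nucl. Phys. A \textbf{724}, 223 (2003).\\
15. G.~Beuf, arXiv:1008.0498.\\
16. Th.~Gallay and G.~Raugel, arXiv:patt-sol/9812007; Th.~Gallay and R.~Joly, arXiv:0710.0794.\\
17. J.~Nolen, J.-M.~Roquejoffre and L.~Ryzhik, Commun. Partial Differ. Equ. \textbf{40}, 475 (2015); P.~Maillard and O.~Zeitouni, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{52}, 1144 (2016).\\
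18. R.D.~Ball and S.~Forte, Phys. Lett. B \textbf{335}, 77 (1994).\\
19. A.N.~Kolmogorov, I.G.~Petrovskii and N.S.~Piskunov, Moscow Univ. Bull. Math. \textbf{1}, 1 (1937); D.G.~Aronson and H.F.~Weinberger, Adv. Math. \textbf{30}, 33 (1978).\\
20. J.~Kwiecinski, A.D.~Martin and P.J.~Sutton, Phys. Rev. D \textbf{44}, 2640 (1991).

\end{document}
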